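\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar solutions with Lagrangian cones]{Lagrangian asymptotics determine Lagrangian shrinkers but not Lagrangian expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq2$, we construct an embedded self-expander of the mean curvature flow in $\C^n$ whose asymptotic cone is Lagrangian, with arbitrarily small Lagrangian angle, but which is not Lagrangian for any constant symplectic form. We also prove that a self-shrinker with an end asymptotic to a Lagrangian cone is always Lagrangian.
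\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\Sigma$ be an $n$-dimensional immersed submanifold of $\C^n$, with position vector $z=z^T+z^\perp$ and mean curvature vector $H$. It is a \emph{self-expander} if
\begin{equation}\label{expander}
H=\tfrac12z^\perp,
\end{equation}
and a \emph{self-shrinker} if $H=-\frac12z^\perp$. In the first case $\sqrt t\,\Sigma$, $t>0$, moves by mean curvature, and in the second $\sqrt{-t}\,\Sigma$, $t<0$, does.

We say that $\Sigma$ is \emph{Lagrangian} if the form $\omega=\sum_jdx_j\wedge dy_j$ vanishes on it. An oriented Lagrangian has a \emph{Lagrangian angle} $\theta$, defined by
\[
dz_1\wedge\dots\wedge dz_n|_\Sigma=e^{i\theta}\operatorname{vol}_\Sigma.
\]
It has \emph{zero Maslov class} if $\theta$ lifts to a real-valued function, and is \emph{almost calibrated} if $\cos\theta>0$.

If $\Sigma$ is asymptotic to a cone, then the associated flow converges to that cone as $t\to0$. Thus shrinkers model the formation of conical singularities and expanders model their resolution. Smooth flows of closed submanifolds preserve the Lagrangian condition \cite{smoczyk}. This leads to the question of whether the condition passes from a cone to the self-similar solutions asymptotic to it.

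Lagrangian expanders asymptotic to two planes were found by Anciaux \cite{anciaux} and Joyce--Lee--Tsui \cite{jlt}. Their uniqueness was studied by Lotay--Neves \cite{ln} and Imagi--Joyce--Oliveira dos Santos \cite{ijs}, and Lagrangian expanders are used in \cite{bm,ghosh} to start the flow from singular data. In all of these works the expander is assumed to be Lagrangian. The cones of Schoen--Wolfson \cite{sw} have non-zero Maslov class and so have no smooth oriented Lagrangian filling; see \cite{cw} for the role of this obstruction in weak Lagrangian flows. It is absent for almost calibrated cones.

For shrinkers, Wang \cite{wang} proved that a conical end is determined by its cone; see also Bernstein \cite{bernstein} and, in higher codimension, Khan \cite{khan}. These theorems compare two given shrinkers, so they do not decide the question unless a Lagrangian shrinker with the same cone is already known to exist. The corresponding question for K\"ahler cones and Ricci solitons has a positive answer for shrinkers \cite{kotschwar} and a negative one for expanders \cite{bcc}.

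Here we answer the question for mean curvature flow, in every dimension and in both time directions.

\subsection{Results}
Asymptotics are understood in the smooth sense of Definition \ref{d:AC}. For expanders the answer is negative, even if the cone is almost calibrated.

\begin{mtheorem}\label{thmA}
For every $n\geq2$ and $\varepsilon>0$, there is an oriented, properly embedded self-expander $\Sigma\cong S^{n-1}\times\R$ in $\C^n$, asymptotic to a cone $C$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C$ is Lagrangian, and in the orientation induced by $\Sigma$ its Lagrangian angle satisfies $|\theta|<\varepsilon$.
\item No non-zero constant $2$-form vanishes on $\Sigma$. In particular, $\Sigma$ is not Lagrangian for any constant symplectic form on $\R^{2n}$.
\item As an unoriented cone, $C$ is also the asymptotic cone of a properly embedded Lagrangian self-expander diffeomorphic to $\Sigma$.
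\item If $n=2$, then no oriented, properly embedded Lagrangian self-expander is asymptotic to $C$ with the orientation in \textup{(i)}.
\end{enumerate}
\end{mtheorem}

For shrinkers the answer is positive, and one end suffices.

\begin{mtheorem}\label{thmB}
Let $\Sigma^n$ be a connected immersed self-shrinker in $\C^n$. If one end of $\Sigma$ is asymptotic to a Lagrangian cone, then $\Sigma$ is Lagrangian.
\end{mtheorem}

The cone in Theorem \ref{thmA} is explicit. It is the union of the plane $\diag(e^{i\phi_1},\dots,e^{i\phi_n})\R^n$, where the $\phi_j$ are small and positive with $\phi_n>\phi_1+\dots+\phi_{n-1}$, and the graph over $\R^n$ of $s\nabla h$, where $h$ is homogeneous of degree two and $s$ is small. Part (iii) shows that the asymptotic cone and the topology of an expander together do not decide whether it is Lagrangian. Both theorems concern self-similar solutions only, and we make no claim about flows of closed submanifolds.

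To prove Theorem \ref{thmA}, we observe that the pair of planes obtained at $s=0$ is Lagrangian both for $\omega$ and for the form $\omega'$ obtained by conjugating the last coordinate. By \cite{jlt}, it carries one Lagrangian expander for each form. Both expanders are strictly stable, so both persist when the cone is deformed. We deform it through $\omega$-Lagrangian cones on which no other constant $2$-form vanishes. The first expander remains Lagrangian, and the second loses $\omega'$ without acquiring $\omega$. This technique of deforming a flat cone that is compatible with two structures is that of Bamler--Chen--Conlon \cite{bcc}. A deformation theory for expanding hypersurfaces is given in \cite{bw}, and we prove what we need in higher codimension. For Theorem \ref{thmB}, we show that $\omega|_\Sigma$ satisfies a linear differential inequality and apply a frequency argument modelled on \cite{bernstein}.

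\section{Preliminaries}

We write $r=|z|$, $J$ for multiplication by $i$, and $A$ for the second fundamental form. In a local orthonormal frame $e_i$, we set $A_{ij}=A(e_i,e_j)$ and $A^2_{ij}=\langle A_{ik},A_{jk}\rangle$, summing over repeated indices. The letter $K$ denotes positive constants that may change from line to line.

\subsection{Cones and conical ends}
A \emph{cone} is a set $C=\{\lambda p:\lambda>0,\ p\in\Gamma\}$, where $\Gamma\subset S^{2n-1}$ is a closed embedded $(n-1)$-manifold, possibly disconnected.

\begin{definition}\label{d:AC}
An end $E$ of $\Sigma$, or a union of ends, is \emph{asymptotic to $C$} if it is a normal graph over the complement of a bounded set in $C$, and $\lambda E\to C$ smoothly on compact subsets of $\C^n\setminus\{0\}$ as $\lambda\to0$. We say that $\Sigma$ is asymptotic to $C$ if the complement of a compact subset of $\Sigma$ is.
\end{definition}

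On such an end, $|\nabla^kA|=O(r^{-1-k})$ for all $k\geq0$. If $\Sigma$ is an expander or a shrinker, then $|z^\perp|=2|H|=O(r^{-1})$, and hence
\begin{equation}\label{radial}
|z^T|^2=r^2+O(r^{-2}),\qquad \nabla^2(r^2/2)=g+\langle z^\perp,A\rangle=g+O(r^{-2}).
\end{equation}

\subsection{The restriction of the symplectic form}
Let $B=\omega|_\Sigma$. The next lemma is the self-similar case of the computation behind \cite{smoczyk}.

\begin{lemma}\label{l:B}
If $H=\pm\frac12z^\perp$, then
\begin{equation}\label{Beq}
\big(\Delta B\pm\tfrac12\nabla_{z^T}B\big)_{ij}=2\omega(A_{ki},A_{kj})-A^2_{il}B_{lj}-B_{il}A^2_{lj}.
\end{equation}
In particular, $|\Delta B\pm\frac12\nabla_{z^T}B|\leq K|A|^2|B|$.
\end{lemma}

\begin{proof}
We have $\nabla_kB_{ij}=\omega(A_{ki},e_j)+\omega(e_i,A_{kj})$. Differentiating again and using the Codazzi equation, we find that $\Delta B_{ij}$ equals the right-hand side of \eqref{Beq} plus $\omega(\nabla^\perp_iH,e_j)+\omega(e_i,\nabla^\perp_jH)$. Since $\nabla^\perp_iz^\perp=-A(e_i,z^T)$, these last two terms add up to $\mp\frac12\nabla_{z^T}B_{ij}$. This proves \eqref{Beq}.

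As $J$ is orthogonal and $T\Sigma$ and $N\Sigma$ have the same rank, the two diagonal blocks of $J$ with respect to $T\Sigma\oplus N\Sigma$ have the same norm. Thus $|\omega|_{N\Sigma}|=|B|$, and the inequality follows.
\end{proof}

\subsection{The expanders of Joyce--Lee--Tsui}
We use the following result.

\begin{theorem}[{\cite[Theorems C and D]{jlt}}]\label{t:jlt}
Let $\psi_1,\dots,\psi_n>0$ with $\sum_j\psi_j<\pi$. Then there are $a_1,\dots,a_n>0$ such that the functions
\[
P(y)=\frac{e^{y^2/2}\prod_k(1+a_ky^2)-1}{y^2},\qquad
\vartheta_j(y)=\int_{-\infty}^y\frac{a_j\,dt}{(1+a_jt^2)\sqrt{P(t)}}
\]
satisfy $\vartheta_j(+\infty)=\psi_j$. Setting $w_j(y)=e^{i\vartheta_j(y)}(a_j^{-1}+y^2)^{1/2}$, the set
\[
L_\psi=\{(\xi_1w_1(y),\dots,\xi_nw_n(y)):\xi\in S^{n-1},\ y\in\R\}
\]
is a properly embedded Lagrangian self-expander.
\end{theorem}

The formulae show that the two ends of $L_\psi$ are graphs over exterior domains in $\R^n$ and $\diag(e^{i\psi_j})\R^n$. The graphing functions and all their derivatives are bounded by polynomial multiples of $e^{-r^2/4}$.

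\subsection{Stability of Lagrangian expanders}
The linearisation of \eqref{expander} at an expander, in the direction of a normal field $v$, is
\[
\cL v=\Delta^\perp v+\tfrac12\nabla^\perp_{z^T}v+\langle A_{ij},v\rangle A_{ij}-\tfrac12v.
\]
It is symmetric with respect to the measure $e^{-f}d\!\operatorname{vol}$, where $f=-r^2/4$. On any expander, the Gauss equation gives $\Ric=\langle H,A\rangle-A^2$, and $\nabla^2f=-\frac12g-\langle H,A\rangle$. Therefore
\begin{equation}\label{ricf}
\Ric+\nabla^2f=-A^2-\tfrac12g.
\end{equation}
The next lemma is a weighted form of the second variation formula for minimal Lagrangians; cf.\ \cite{oh,su}.

\begin{lemma}\label{l:stable}
Let $\Sigma$ be an expander that is Lagrangian for some orthogonal complex structure $J'$ on $\R^{2n}$. Then every compactly supported normal field $v$ satisfies
\[
-\int_\Sigma\langle\cL v,v\rangle e^{-f}\geq\int_\Sigma|v|^2e^{-f}.
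\]
\end{lemma}

\begin{proof}
Write $v=J'Y$ with $Y$ tangent. Then $\nabla^\perp v=J'\nabla Y$. The tensor $\langle A_{ij},J'e_k\rangle$ is totally symmetric, so $\sum_{i,j}\langle A_{ij},v\rangle^2=A^2(Y,Y)$. By \eqref{ricf}, the left-hand side equals
\[
\int_\Sigma\big(|\nabla Y|^2+(\Ric+\nabla^2f)(Y,Y)\big)e^{-f}+\int_\Sigma|Y|^2e^{-f}.
\]
By the weighted Bochner formula, the first integral is $\int(|dY^\flat|^2+|d_f^*Y^\flat|^2)e^{-f}\geq0$, where $d_f^*$ is the weighted adjoint of $d$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

We may assume that $\varepsilon<1$. Choose $\phi_1,\dots,\phi_n>0$ with
\[
\phi_n>\phi_1+\dots+\phi_{n-1},\qquad \phi_1+\dots+\phi_n<\varepsilon,
\]
and consider the transverse Lagrangian planes $\Pi_0=\R^n$ and $\Pi_1=\diag(e^{i\phi_j})\R^n$. We orient them by the frames $(e_j)$ and $(e^{i\phi_j}e_j)$, where $(e_j)$ is now the standard basis. Their Lagrangian angles are then $0$ and $\sum_j\phi_j$.

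Let $\kappa(z)=(z_1,\dots,z_{n-1},\bar z_n)$ and $\omega'=\kappa^*\omega$. The angles $\psi=(\phi_1,\dots,\phi_{n-1},\pi-\phi_n)$ are positive with sum less than $\pi$. Hence Theorem \ref{t:jlt} gives two expanders
\[
\Sigma^+=L_\phi,\qquad \Sigma^-=\kappa(L_\psi),
\]
which are Lagrangian for $\omega$ and $\omega'$ respectively. Since $e^{-i(\pi-\phi_n)}=-e^{i\phi_n}$, both are asymptotic to $\Pi_0\cup\Pi_1$.

We record two properties of $\Sigma^-$. First, on $\Sigma^-$ we have
\begin{equation}\label{notlag}
\omega=\omega-\omega'=2\,dx_n\wedge dy_n=-2\xi_n|w_n|^2\vartheta_n'\,d\xi_n\wedge dy\not\equiv0.
\end{equation}

Second, orient $S^{n-1}\times\R$ by $\partial_y$ followed by the standard orientation of the sphere. As $y\to-\infty$ the outward radial direction is $-\partial_y$, so $\Pi_0$ receives the orientation opposite to ours. As $y\to+\infty$, the plane $\Pi_1$ receives that of the frame $(e^{i\phi_1}e_1,\dots,e^{i\phi_{n-1}}e_{n-1},-e^{i\phi_n}e_n)$, which is also opposite to ours. Thus, after reversing the orientation, $\Sigma^-$ induces the chosen orientations on both planes.

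Next we deform the cone. Let $\mathcal S$ be a finite spanning set of the real symmetric $n\times n$ matrices that contains $0$ and $I$ and satisfies $\mathcal S=-\mathcal S$. Using cut-off functions on $S^{n-1}$ with disjoint supports, choose $h\in C^\infty(\R^n\setminus\{0\})$, homogeneous of degree two, which for each $S\in\mathcal S$ agrees with $\frac12\langle Sp,p\rangle$ on some open cone. For small $s$,
\[
C_s=\{p+is\nabla h(p):p\in\R^n\setminus\{0\}\}\cup(\Pi_1\setminus\{0\})
\]
is an oriented Lagrangian cone with embedded link. Its Lagrangian angle is $O(s)$ on the first component and $\sum_j\phi_j$ on the second.

\begin{claim}\label{c:forms}
If $s\neq0$, then every constant $2$-form that vanishes on $C_s$ is a multiple of $\omega$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:forms}]
Write such a form as
\[
\eta(a+ia',b+ib')=a^t\alpha b+a^t\beta b'-b^t\beta a'+a'^t\gamma b',
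\]
where $\alpha,\beta,\gamma$ are real matrices and $\alpha,\gamma$ are skew. For each $S\in\mathcal S$, the graph of $sS$ is a tangent plane of $C_s$. Hence
\[
\alpha+s(\beta S-S\beta^t)+s^2S\gamma S=0.
\]
Taking $S=0$ gives $\alpha=0$. Comparing $S$ with $-S$ then gives $\beta S=S\beta^t$ and $S\gamma S=0$. With $S=I$ we see that $\gamma=0$ and that $\beta$ is symmetric. Thus $\beta$ commutes with every symmetric matrix, and so is scalar.
\end{proof}

In the next two claims, $\Sigma$ is either of $\Sigma^\pm$. Fix $\sigma\in(0,1)$, and let $C^{k,\sigma}$ denote the normal fields on $\Sigma$ whose $C^{k,\sigma}$-norms on unit balls are uniformly bounded. Define the Banach spaces
\[
\mathcal X=\{v\in C^{2,\sigma}:\nabla^\perp_{z^T}v\in C^{0,\sigma}\},\qquad \mathcal Y=C^{0,\sigma},
\]
with their natural norms.

\begin{claim}\label{c:iso}
The map $\cL:\mathcal X\to\mathcal Y$ is an isomorphism.
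\end{claim}

\begin{proof}[Proof of Claim \ref{c:iso}]
Let $H^1_f$ be the completion of the compactly supported normal fields in the norm $(\int(|v|^2+|\nabla^\perp v|^2)e^{-f})^{1/2}$. Since $A$ is bounded, Lemma \ref{l:stable} implies that the quadratic form of $-\cL$ is coercive on $H^1_f$. We shall also use interior elliptic estimates on balls of radius $1/r$. On these balls the drift term is bounded after rescaling, so the constants grow at most polynomially in $r$.

Suppose that $v\in\mathcal X$ and $\cL v=0$. Where $r$ is large and $v\neq0$, Kato's inequality gives
\[
\big(\Delta+\tfrac12\nabla_{z^T}-\tfrac14\big)|v|\geq0.
\]
By \eqref{radial}, both $e^{-r^2/5}$ and $r^{1/4}$ are strict supersolutions of this operator for large $r$. As $v$ is bounded, the maximum principle gives $|v|\leq Ke^{-r^2/5}+\delta r^{1/4}$ for every $\delta>0$, with $K$ independent of $\delta$. Letting $\delta\to0$ and applying the interior estimates, we obtain $v\in H^1_f$. Coercivity then gives $v=0$.

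For surjectivity, let $u\in\mathcal Y$. On the end that is a graph over $\Pi_k$, use the coordinate $p\in\Pi_k$, and identify the normal bundle with $\Pi_k^\perp$ by projection. Then $\cL$ differs from
\[
L_0=\Delta_{\R^n}+\tfrac12p\cdot\nabla-\tfrac12
\]
by an operator of order two whose coefficients are $O(e^{-r^2/5})$, together with their derivatives. By the Schauder estimate of Da Prato--Lunardi \cite{dpl}, for each $u_0\in C^{0,\sigma}(\R^n)$ the equation $L_0v_0=u_0$ has a solution $v_0\in C^{2,\sigma}(\R^n)$, where these are the spaces of bounded H\"older functions. The equation then shows that $p\cdot\nabla v_0\in C^{0,\sigma}(\R^n)$.

Solving in this way on each end and cutting off, we find $v_1\in\mathcal X$ such that $u_1=u-\cL v_1$ has $C^{0,\sigma}$-norm $O(e^{-r^2/5})$ on unit balls. In particular, $u_1\in L^2(e^{-f})$. The Lax--Milgram theorem gives $v_2\in H^1_f$ with $\cL v_2=u_1$. The $L^2$-norm of $v_2$ on a unit ball is $O(e^{-r^2/9})$, so by the interior estimates its $C^{2,\sigma}$-norm there is $O(e^{-r^2/10})$. Hence $v_1+v_2\in\mathcal X$ and $\cL(v_1+v_2)=u$.
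\end{proof}

\begin{claim}\label{c:deform}
For all small $s$, there is an embedding $F_s:\Sigma\to\C^n$ whose image $\Sigma_s$ is a smooth, properly embedded expander asymptotic to $C_s$. The first and second derivatives of $F_s$ differ from those of the inclusion by $O(s)$, uniformly on $\Sigma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:deform}]
Let $W:\Sigma\to\C^n$ be a smooth map that equals $i\nabla h(p)$ far out on the end over $\Pi_0$, and vanishes off that end. All derivatives of $W$ of positive order are bounded. By Euler's identity and the decay of the end towards $\Pi_0$, the map $dW(z^T)-W$ is also bounded with all its derivatives.

For $(s,v)$ near $0$ in $\R\times\mathcal X$, consider the immersion $F=z+sW+v$. Let $g_F$ be its induced metric, $H_F$ its mean curvature, and $\pi_F$ the projection onto its normal bundle. Since $\pi_F\circ dF=0$, we have
\begin{equation}\label{nonlinear}
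H_F-\tfrac12\pi_FF=\pi_F\Big(g_F^{ij}\nabla_i\nabla_jF+\tfrac12\big(dF(z^T)-F\big)\Big),
\end{equation}
where $\nabla$ is the connection of $\Sigma$. Moreover,
\[
dF(z^T)-F=-z^\perp+s\big(dW(z^T)-W\big)+\nabla^\perp_{z^T}v-\langle A(z^T,e_i),v\rangle e_i-v.
\]
This expression and $\nabla^2F$ are bounded affine functions of $(s,v)$ with values in $C^{0,\sigma}$, while $\pi_F$ and $g_F^{ij}$ are smooth functions of $dF$. Consequently, the projection of \eqref{nonlinear} to $N\Sigma$ defines a smooth map $\mathcal E(s,v)$ with values in $\mathcal Y$. It vanishes exactly when $F$ is an expander, and $D_v\mathcal E(0,0)=\cL$.

By Claim \ref{c:iso} and the implicit function theorem, there are solutions $v_s$ with $\|v_s\|_{\mathcal X}=O(s)$. Set $F_s=z+sW+v_s$. Its image is smooth by elliptic regularity. For small $s$ it is properly embedded, because $F_s$ is $C^1$-close to the inclusion on compact sets and its ends are graphs of small slope over two transverse planes.

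It remains to verify the asymptotics. Each end of $\Sigma_s$ is the graph of a function $U$ over an exterior domain in $\Pi_k$. Let $U_\infty$ be $s\nabla h$ if $k=0$, and $0$ if $k=1$. Then $V=U-U_\infty$ is bounded in $C^{2,\sigma}$. For graphs, \eqref{expander} reads
\[
g^{ij}(DU)\partial_i\partial_jU+\tfrac12(p\cdot DU-U)=0.
\]
Since $U_\infty$ is homogeneous of degree one, each component of $V$ satisfies
\[
g^{ij}(DU)\partial_i\partial_jV+\tfrac12(p\cdot DV-V)=O(|p|^{-1}).
\]
Comparison with $\pm(K|p|^{-1}+\delta|p|^{1/2})$, followed by $\delta\to0$, gives $V=O(|p|^{-1})$. By interpolation, $DV\to0$ at infinity.

The function $u(p,t)=\sqrt t\,U(p/\sqrt t)$ solves $\partial_tu=g^{ij}(Du)\partial_i\partial_ju$. By the above, on any fixed annulus both $u$ and $Du$ extend continuously to $t=0$, with smooth initial value $u(\cdot,0)=U_\infty$. Each component of $u$ therefore solves a scalar linear parabolic equation with continuous coefficients. The local $L^q$-estimates up to the initial time show that $Du$ is H\"older continuous. Repeated use of the Schauder estimates then shows that $u$ is smooth up to $t=0$. This is the convergence required by Definition \ref{d:AC}.
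\end{proof}

Fix a small $s\neq0$. We take $\Sigma^-_s$ as the expander of Theorem \ref{thmA}, and $C=C_s$. Part (i) follows from the discussion of orientations above. A constant $2$-form that vanishes on $\Sigma^-_s$ also vanishes on $C_s$, and so is a multiple of $\omega$ by Claim \ref{c:forms}. But $\omega$ does not vanish on $\Sigma_s^-$ when $s$ is small, by \eqref{notlag}. This proves (ii).

Part (iii) follows from the next claim.

\begin{claim}\label{c:lag}
For small $s$, the expander $\Sigma_s^+$ is Lagrangian.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:lag}]
Let $B=\omega|_{\Sigma^+_s}$. Since $C_s$ is Lagrangian, $|B|\to0$ at infinity. By Lemma \ref{l:B}, there is a constant $K_0>0$ such that
\[
\big(\Delta+\tfrac12\nabla_{z^T}+K_0r^{-2}\big)|B|\geq0
\]
wherever $B\neq0$ and $r$ is large. The positive functions $e^{-r^2/5}$ and $1+2K_0r^{-2}$ are strict supersolutions of this operator for large $r$. Apply the maximum principle to the quotient of $|B|$ by $Ke^{-r^2/5}+\delta(1+2K_0r^{-2})$, and let $\delta\to0$. This gives $|B|=O(e^{-r^2/5})$. Together with interior estimates, this decay justifies the weighted integration by parts below.

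Let $\Delta_f^H=dd_f^*+d_f^*d$. The Weitzenb\"ock formula for $2$-forms, the Gauss equation and \eqref{ricf} give
\[
(\Delta_f^HB)_{ij}=-\big(\Delta B+\tfrac12\nabla_{z^T}B\big)_{ij}-A^2_{il}B_{lj}-B_{il}A^2_{lj}-B_{ij}+2\langle A_{il},A_{kj}\rangle B_{kl}.
\]
Substituting \eqref{Beq}, we obtain
\begin{equation}\label{hodge}
(\Delta_f^HB+B)_{ij}=-2\omega(A_{ki},A_{kj})+2\langle A_{il},A_{kj}\rangle B_{kl}.
\end{equation}

By Claim \ref{c:deform}, $B=O(s)$ uniformly. The normal vectors $\nu_a=Je_a-B_{ab}e_b$ satisfy
\[
\langle\nu_a,\nu_b\rangle=\delta_{ab}+O(|B|^2),\qquad \omega(\nu_a,\nu_b)=-B_{ab}+O(|B|^3).
\]
Write $A_{ij}=c_{ija}\nu_a$. Because $\Sigma^+$ is Lagrangian, Claim \ref{c:deform} shows that $c$ is uniformly within $O(s)$ of a bounded, totally symmetric tensor. The right-hand side of \eqref{hodge} equals
\[
2c_{kia}c_{kjb}B_{ab}+2c_{ila}c_{kja}B_{kl}+O(|B|^3),
\]
and the first two terms cancel when $c$ is totally symmetric. Hence $|\Delta^H_fB+B|\leq K|s||B|$, with $K$ independent of $s$. As $\Delta^H_f\geq0$, pairing with $B$ and integrating gives $(1-K|s|)\int|B|^2e^{-f}\leq0$. Thus $B=0$ for small $s$.
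\end{proof}

Finally we prove (iv), using the relation between the Thurston--Bennequin invariant and the Euler characteristic of a Lagrangian filling; cf.\ \cite{chantraine}. Let $n=2$, and let $\ell$ be the linking number in $S^3$ of the oriented link of $C_s$ with its push-off in the direction $Jz$.

Suppose that $L$ is an oriented, properly embedded Lagrangian expander asymptotic to the oriented cone $C_s$, and let $L_R=L\cap\{r\leq R\}$ with $R$ large. Then $\ell$ is the intersection number of $L_R$ with its push-off along the normal field $Jz^T$. The field $z^T$ points outwards along $\partial L_R$, and a frame $(e_1,e_2,Je_1,Je_2)$ is negatively oriented in $\C^2$. By the Poincar\'e--Hopf theorem, $\ell=-\chi(L_R)$.

The number $\ell$ does not depend on $s$, so we may compute it at $s=0$. By the same argument, each of the two planes contributes $-1$. Their mutual intersection contributes $2\,\Pi_0\cdot\Pi_1=-2$, because $\sin\phi_1\sin\phi_2>0$ and $(e_1,e_2,ie_1,ie_2)$ is negatively oriented. Hence $\chi(L_R)=4$. However, $L_R$ has two boundary circles, and it has no closed components because $\Delta r^2=2n+4|H|^2>0$ on an expander. So $\chi(L_R)\leq2$. This contradiction completes the proof of Theorem \ref{thmA}.\qed

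\section{Proof of Theorem \ref{thmB}}

Let $E$ be the given end, and set $\mathcal D=\Delta-\frac12\nabla_{z^T}$. By Definition \ref{d:AC} and Lemma \ref{l:B}, the form $B=\omega|_\Sigma$ satisfies
\begin{equation}\label{hyp}
|B|\to0,\qquad |\nabla^kB|=O(r^{-k}),\qquad |\mathcal DB|\leq Kr^{-2}|B|
\end{equation}
on $E$. Shrinkers are real analytic and $\Sigma$ is connected, so it is enough to show that $B$ vanishes far out on $E$.

\begin{claim}\label{c:decay}
We have $|B|=O(r^{-m})$ for every $m\geq0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:decay}]
The case $m=0$ is clear. Suppose that $|B|=O(r^{-m})$. Interpolating with \eqref{hyp} on balls of radius comparable to $r$ gives $|\nabla^2B|=O(r^{-2-m(1-2/k)})$ for every $k>2$. In particular, $|\nabla^2B|=O(r^{-m-1})$. The last part of \eqref{hyp} then gives $|\nabla_{z^T}B|=O(r^{-m-1})$. Along the integral curves of $z^T$ we have $\dot r\geq r/2$ for large $r$. Integrating along them from infinity, where $B$ tends to zero, gives $|B|=O(r^{-m-1})$.
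\end{proof}

The following claim is incompatible with Claim \ref{c:decay} unless $B$ vanishes near infinity, and so it finishes the proof. We write $S_\rho=E\cap\{r=\rho\}$ and $E_\rho=E\cap\{r\geq\rho\}$.

\begin{claim}\label{c:lower}
Either $B=0$ on $E_\rho$ for some $\rho$, or there is an $m$ such that $\int_{S_\rho}|B|^2\geq\rho^{-m}$ for all large $\rho$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:lower}]
Let $\mu=e^{-r^2/4}$ and $\nu=z^T/|z^T|$. For large $\rho$, define
\begin{gather*}
I(\rho)=\int_{S_\rho}|B|^2|z^T|\mu,\qquad D(\rho)=\int_{E_\rho}|\nabla B|^2\mu,\qquad G(\rho)=\int_{E_\rho}|B|^2\mu,\\
Q(\rho)=-\int_{S_\rho}\langle B,\nabla_\nu B\rangle\mu=D(\rho)+\int_{E_\rho}\langle B,\mathcal DB\rangle\mu.
\end{gather*}
Write $\operatorname{div}_\mu Y=\operatorname{div}Y-\frac12\langle z^T,Y\rangle$. The shrinker equation gives $\operatorname{div}_\mu z^T=n-r^2/2$. The divergence theorem applied to $|B|^2z^T$ therefore yields
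\begin{equation}\label{Iid}
I=\int_{E_\rho}\Big(\big(\tfrac12r^2-n\big)|B|^2-2\langle B,\nabla_{z^T}B\rangle\Big)\mu.
\end{equation}
By Young's inequality, $G\leq K\rho^{-2}(I+D)$. With \eqref{hyp} and the coarea formula, this gives
\begin{equation}\label{QD}
|Q-D|\leq K\rho^{-4}(I+D),\qquad |Q'-D'|\leq K\rho^{-3}I.
\end{equation}
If $I(\rho)=0$ for some large $\rho$, then $Q(\rho)=0$. Hence $D(\rho)=G(\rho)=0$, and the first alternative holds. So we may assume that $I>0$ for all large $\rho$.

Differentiating \eqref{Iid}, and using $|\nabla r|=|z^T|/r$ and \eqref{radial}, we obtain
\begin{equation}\label{Iprime}
I'=-2\rho Q+\Big(\frac n\rho-\frac\rho2+O(\rho^{-3})\Big)I.
\end{equation}

To estimate $D'$, let $Y=r^2z^T/|z^T|^2$. Then
\[
\nabla Y=\mathrm{Id}+O(r^{-2}),\qquad \operatorname{div}_\mu Y=n-\tfrac12r^2+O(r^{-2}).
\]
The curvature of $E$ is $O(r^{-2})$. Commuting derivatives and using \eqref{hyp}, we find that
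\[
\operatorname{div}_\mu\big(|\nabla B|^2Y-2\langle\nabla_YB,\nabla B\rangle\big)
=\big(n-2-\tfrac12r^2+O(r^{-2})\big)|\nabla B|^2+O(r^{-1})|B||\nabla B|.
\]
We integrate this over $E_\rho$. On $S_\rho$ we have $|Y|=\rho^2/|z^T|$, so the coarea formula and the Cauchy--Schwarz inequality give
\[
\int_{S_\rho}|\nabla B|^2|Y|\mu=-\rho D',\qquad \int_{S_\rho}|\nabla_\nu B|^2|Y|\mu\geq\frac{\rho^2Q^2}{I}.
\]
Since also $\sqrt{GD}\leq K(D+\rho^{-2}I)$, it follows that
\begin{equation}\label{Dprime}
D'\leq-\frac{2\rho Q^2}{I}+\Big(\frac{n-2}\rho-\frac\rho2\Big)D+K\rho^{-2}(D+\rho^{-2}I).
\end{equation}

Now consider the two frequencies $N=\rho^2Q/I$ and $\widetilde N=\rho^2D/I$. By \eqref{QD},
\begin{equation}\label{NN}
|N-\widetilde N|\leq K\rho^{-2}+K\rho^{-4}\widetilde N,
\end{equation}
so $N+1$ and $\widetilde N+1$ are positive and comparable for large $\rho$. Again by \eqref{QD}, inequality \eqref{Dprime} remains true with $Q'$ on the left and $Q$ in place of $D$ in the middle term, at the cost of an additional error $K\rho^{-3}(I+D)$. Combining both versions with \eqref{Iprime}, we obtain
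\begin{align}
N'&\leq K\rho^{-2}(N+1)+K\rho^{-1},\label{N1}\\
\widetilde N'&\leq2\rho^{-1}N(\widetilde N-N)+K\rho^{-2}(\widetilde N+1).\label{N2}
\end{align}
Gronwall's lemma and \eqref{N1} give $N+1\leq K\log\rho$. By \eqref{NN}, the right-hand side of \eqref{N2} is then at most $K\rho^{-2}\log\rho$, which is integrable. Hence $\widetilde N$ is bounded, and so is $N$. Finally, \eqref{Iprime} gives
\[
\frac{d}{d\rho}\log\big(\rho^{-n}e^{\rho^2/4}I\big)=-\frac{2N}\rho+O(\rho^{-3})\geq-\frac K\rho.
\]
Integrating this inequality yields the second alternative.
\end{proof}

\end{document}
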